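# On the Real Monodromy Spectrum of the Lamé, Heun and Odderon Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large values of the accessory parameter for which the monodromy is real, for the Heun equation and for the third order Fuchsian equation with three singular points. This proves the lattice asymptotics conjectured by Beukers for the Lamé equation, and by Derkachov, Korchemsky, Kotański and Manashov for the odderon. In an explicit range of exponents we classify all the values, large or not: they are in one to one correspondence with the points of a lattice modulo rotations.

## 1. Introduction

Let $m=2$ or $3$, and let $\mu_m$ be the group of $m$-th roots of unity. Let $\Lambda\subset\mathbf C$ be a $\mu_m$-invariant lattice of covolume $A$. On $E=\mathbf C/\Lambda$ the group $\mu_m$ has $n$ fixed points $u_1,\dots,u_n$, with $n=4$ for $m=2$ and $n=3$ for $m=3$. We study the equation
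$$
Ly=By,\qquad B\in\mathbf C,\tag{1}
$$
where $\partial=\partial/\partial u$, $\;U=\sum_j c_j\wp(u-u_j)$, and
$$
L=\partial^2+U\quad(m=2),\qquad L=\partial^3+U\partial+\tfrac12U'+i\sum_j d_j\wp'(u-u_j)\quad(m=3).
$$
We write $p$ for the list of parameters $c_j,d_j$.

The operator is invariant under $\Gamma=\{u\mapsto\zeta u+\lambda:\ \zeta\in\mu_m,\ \lambda\in\Lambda\}$. So (1) is a Fuchsian equation with $n$ singular points on the sphere $\mathbf C/\Gamma$. It is the Heun equation for $m=2$, and the general third order equation with three singular points for $m=3$. In both cases $B$ is the only accessory parameter.

The exponents in the variable $v=u-u_j$ are $e=\frac{m-1}2+ma$, where
$$
4a^2=\tfrac14-c_j\quad(m=2),\qquad 27a^3+3(c_j-1)a=2id_j\quad(m=3).\tag{2}
$$
We call the roots $a$ the *reduced exponents*, and denote by $r_j$ the largest $|\mathrm{Re}\,a|$ at $u_j$. For real $p$ they are permuted by $a\mapsto-\bar a$.

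### 1.1 Associated Monodromy Group

Let $\gamma_1,\dots,\gamma_n$ be standard loops on the punctured sphere, with product $1$, and let $T$ be the monodromy of (1). The eigenvalues of $T(\gamma_j)$ are $\kappa e^{2\pi ia}$, with $\kappa=e^{i\pi(m-1)/m}$. Since $\kappa^n=1$, there is a character $\chi$ with $\chi(\gamma_j)=\kappa$. The representation $\rho=\chi^{-1}T$ takes values in $SL_m(\mathbf C)$. We define the *spectrum*
$$
\Sigma(p)=\{B:\ \mathrm{tr}\,\rho(\gamma)\in\mathbf R\ \text{ for every loop }\gamma\}.
$$
For irreducible $\rho$ the condition means $\rho\simeq\bar\rho$. If $m=2$, it says that the monodromy preserves a non-degenerate Hermitian form. If $m=3$, it says that $\rho$ is conjugate into $SL_3(\mathbf R)$.

The answer will involve the lattice
$$
\Lambda^*=\{l:\ \mathrm{Im}(l\lambda)\in\pi\mathbf Z\ \text{ for all }\lambda\in\Lambda\}=\frac\pi A\,\overline\Lambda ,
$$
and the constant $G$ in Legendre's relation $-\int_u^{u+\lambda}\wp=G\lambda+\pi\bar\lambda/A$. For $m=3$ we have $G=0$.

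### 1.2 Background

Beukers [1] considered the Lamé equation $y''+\frac14\wp\,y=By$. He rewrote the reality condition as a spectral problem for a single-valued function of $u,\bar u$. He conjectured that the spectrum consists of the squares of the points of a lattice, up to a bounded correction.

For $m=2$, a good deal is known about the set $\Sigma$ as a whole. With parabolic local monodromy, Faltings [6] proved that it is discrete. It can be labelled by multicurves through the theory of grafting [8], [11]. Etingof, Frenkel and Kazhdan [5] identified it with the spectrum of Hecke operators. The real eigenvalues for real singular points go back to Klein, Hilb and Smirnov (see [12]). For real exponents, the values with a *definite* invariant form are finite in number, by Eremenko [4]; Tan [13] extended this to all Riemann surfaces. WKB descriptions of such spectra are proposed in [7].

For $m=3$ the problem arises in high energy QCD. The odderon equation of Janik and Wosiek [10] has exponents
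$$
\tfrac{2h}3,\quad-\tfrac h3,\quad1-\tfrac h3,\qquad h=\tfrac{1+N}2+i\nu,\quad N\in\mathbf Z,\ \nu\in\mathbf R,\tag{3}
$$
at each of $z=0,1,\infty$. Its accessory parameter $q$ is quantized by the single-valuedness of the wave function. Derkachov, Korchemsky, Kotański and Manashov [2] found numerically that the values $q^{1/3}$ lie near a triangular lattice. A formal WKB derivation is given in [3]; see also [9] for the WKB analysis of third order equations. Grafting is not available here, and we know of no earlier classification of the spectrum for an equation of order greater than two.

Two of our tools have precedents for $m=2$. Traces along straight periods of $E$ are used in [4], and transversality is obtained from a positive integral in [6].

### 1.3 Results of this Paper

**1)** In Proposition 1, Section 3, we find all the large points of $\Sigma(p)$, with a complete asymptotic expansion. They are the numbers $B_l=k_l^m$, $l\in\Lambda^*/\mu_m$, where
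$$
k_l=l-\frac{CG}{m\,l}+\frac{\pi\bar C}{mA\,\bar l}+O(|l|^{-3}),\qquad C=\sum_jc_j.\tag{4}
$$
This holds in particular for every real $p$.

**2)** In Proposition 2, Section 4, we take $p$ real with all $r_j<\frac12$ and $\sum r_j<1$. We prove that $l\mapsto B_l$ extends to a bijection of $\Lambda^*/\mu_m$ onto the *whole* spectrum. This range includes unipotent local monodromy, for both $m=2$ and $m=3$.

**3)** For Beukers' equation $(r_j)=(0,\frac14,\frac14,\frac14)$, so both results apply. For every $\Lambda$, its spectrum is in bijection with $\Lambda^*/\pm1$, and
$$
B_l=l^2-\frac G4+\frac{\pi}{4A}\,\frac l{\bar l}+O(|l|^{-2}).
$$

**4)** In Proposition 3, Section 5, we prove the lattice asymptotics of the odderon for all $N,\nu$. For $N=0$ we prove that the lattice labels the entire non-zero spectrum, with at most three lattice orbits left unused.

Outside the cases of 2) and 4), we do not classify the bounded part of the spectrum.

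## 2. Deformation Procedure

We solve the problem at $p=0$, and then follow each point of the spectrum as $p$ varies.

### 2.1 The Free Equation

Let $p=0$ and $B=k^m\ne0$. The solutions are $e^{\zeta ku}$, $\zeta\in\mu_m$. So $T$ is the representation of $\Gamma$ induced from the character $\lambda\mapsto e^{k\lambda}$. The $m$ characters $e^{\zeta k\lambda}$ have distinct moduli, so $T$ is irreducible. Rotations have trace $0$, and on translations $\chi=\pm1$.

By linear independence of characters, the traces are real if and only if the set $\{e^{\zeta k\lambda}\}$ is stable under conjugation. Conjugation preserves the modulus, so this means that $e^{k\lambda}$ is real for all $\lambda$. For $B=0$ the traces of $\rho$ are $0$ or $\pm m$. Therefore
$$
\Sigma(0)=\{l^m:\ l\in\Lambda^*\}.\tag{5}
$$

### 2.2 Continuation of a Point of the Spectrum

A matrix is *regular* if its eigenspaces are one dimensional. Call $\rho$ *good* if it is irreducible and every $\rho(\gamma_j)$ is regular. Put $D=n(m-1)$. The good representations, modulo conjugation, form a complex manifold $X$ of dimension
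$$
(n-2)(m^2-1)=D+2 .
$$

The characteristic polynomials of the $\rho(\gamma_j)$ define a map $X\to\mathbf C^D$, and this map is a submersion. Indeed, the characteristic polynomial is a submersion at a regular matrix. Moreover, the product map from $n$ fixed conjugacy classes to $SL_m$ is a submersion at an irreducible tuple, because the cokernel of its differential is dual to the common centralizer in $\mathfrak{sl}_m$. So any first order variation of the $n$ classes can be corrected to preserve the relation among the $\gamma_j$.

Hence the preimage $Y$ of $\mathbf R^D$ is a real manifold of dimension $D+4$. The fixed set $X_{\mathbf R}$ of the antiholomorphic involution $\rho\mapsto\bar\rho$ is a real manifold of dimension $D+2$. It has codimension two in $Y$.

Let $B\in\Sigma(p)$ have good monodromy. We call $B$ *non-degenerate* if no variation $\delta B\neq0$ gives a vector tangent to $X_{\mathbf R}$.

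**Lemma 1.** *Let the equation depend continuously on a parameter, in such a way that the characteristic polynomials of the $\rho(\gamma_j)$ stay real. Near a non-degenerate point, the spectrum is the graph of a continuous function of the parameter. This function is real analytic if the dependence is.*

*Proof:* The monodromy map takes values in $Y$, and the spectrum is locally the preimage of $X_{\mathbf R}$. The derivative in $B$ maps $\mathbf C$ injectively, hence bijectively, to $TY/TX_{\mathbf R}$. We apply the implicit function theorem. $\square$

## 3. Asymptotic Behavior of the Spectrum

Let $\delta$ be one third of the minimal distance in $\Lambda^*$, and let $\Delta_l=\{|k-l|<\delta\}$.

**Proposition 1.** *Let $Q\ni0$ be a compact connected set of complex parameters $p$ for which the characteristic polynomials of the $\rho(\gamma_j)$ are real. For example, $Q$ may be a closed ball of real parameters. There is $R$ such that the following holds for $p\in Q$.*

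*For every $l\in\Lambda^*$ with $|l|>R$, the disc $\Delta_l$ contains exactly one point $k_l$ with $k_l^m\in\Sigma(p)$. It depends continuously on $p$. The remaining points of $\Sigma(p)$ lie in a bounded set independent of $p$. For every $M$,*
$$
k_l=l+\sum_{j=1}^MK_j(l,\bar l)+O(|l|^{-M-1}),
$$
*where $K_j$ is a Laurent polynomial, homogeneous of degree $-j$. The first terms are (4).*

*Note:* For $m=3$, this section and Section 2 remain valid if $\kappa$ is replaced by any cube root of unity. We only use that $\det\rho=1$, and that $\chi=\pm1$ on the loops which close up on $E$.

### 3.1 Computation of the Traces

There is a unique formal series
$$
\varphi(u,k)=k+\sum_{j\ge1}\varphi_j(u)k^{-j}
$$
such that $\exp\int\varphi$ solves $Ly=k^my$. The $\varphi_j$ are elliptic functions. Substitution gives $\varphi_1=-U/m$, and shows that $\varphi_2$ is a linear combination of the $\wp'(u-u_j)$.

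The $\varphi_j$ have no residues. By uniqueness, the rotation $u\mapsto\zeta u$ multiplies $\varphi_jdu$ by $\zeta^{-j}$, which settles the case $m\nmid j$. For the other case, let $P$ be the matrix with columns
$$
\bigl(e^{-\int\varphi}\,\partial^i e^{\int\varphi}\bigr)_{0\le i<m},\qquad\varphi=\varphi(u,\zeta k),\quad\zeta\in\mu_m .
$$
It equals $\mathrm{diag}(1,\dots,k^{m-1})\,(V+O(1/k))$, where $V$ is the Vandermonde matrix of $\mu_m$. Since the Wronskian is constant,
$$
\sum_\zeta\varphi(u,\zeta k)=-\partial\ln\det P .
$$
So for $m\mid j$, the function $\varphi_j$ is the derivative of an elliptic function.

The periods are therefore additive in $\lambda$:
$$
I_j(\lambda):=\int_u^{u+\lambda}\varphi_j=\alpha_j\lambda+\beta_j\bar\lambda,\qquad
\alpha_1=\frac{CG}m,\quad\beta_1=\frac{\pi C}{mA},\quad\alpha_2=\beta_2=0 .
$$

For $\lambda\in\Lambda\setminus\{0\}$, choose a straight segment $[u_0,u_0+\lambda]$ free of poles. Let $x_\lambda$ be the trace of $T$ along it, and $x_{-\lambda}$ the trace along the reversed segment. Put $\theta(w)=\max_\zeta\mathrm{Re}(\zeta w)$.

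**Lemma 2.** *For $B=k^m\to\infty$, uniformly for $p\in Q$,*
$$
x_\lambda=\sum_{\zeta\in\mu_m}\exp\Bigl(\zeta k\lambda+\sum_{j\le M}I_j(\lambda)(\zeta k)^{-j}\Bigr)+O\bigl(|k|^{-M-1}e^{\theta(k\lambda)}\bigr).
$$

*Proof:* Truncate $\varphi$ at order $k^{-M}$, and form $P$ from the truncated series. On the segment,
$$
(L-k^m)e^{\int\varphi}=O(|k|^{m-2-M})\,e^{\int\varphi}.
$$
The substitution $(y,\dots,y^{(m-1)})^T=PW$ thus gives
$$
W'=\bigl[\mathrm{diag}\bigl(\varphi(u,\zeta k)\bigr)+O(|k|^{-M-1})\bigr]W .
$$
Over a portion $s\lambda$ of the segment, the propagator of the diagonal part is $O(e^{s\theta(k\lambda)})$. By variation of constants and Gronwall's inequality, the full propagator differs from the diagonal one by $O(|k|^{-M-1}e^{\theta(k\lambda)})$. Since $P$ is periodic, the trace of the full propagator is $x_\lambda$. $\square$

### 3.2 Derivation of Proposition 1

Every open cone contains a basis of $\Lambda$. To see this, take a primitive vector $\lambda_1$ in the cone, complete it to a basis, and add a large multiple of $\lambda_1$ to the second vector.

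We can therefore choose finitely many sectors $S$ of the $k$-plane, each with a basis $\lambda_1,\lambda_2$ such that $|\arg(k\lambda_i)|\le\pi/12$ on $S$. We arrange that slightly narrower sectors still cover the plane. Below, $k$ is large and lies in one of the narrower sectors.

**Localization.** In Lemma 2 the term $\zeta=1$ dominates the others exponentially. So $x_{\lambda_i}=e^{Z_i(k)}$, with $Z_i$ holomorphic and
$$
Z_i=k\lambda_i+\sum_{j\le M}I_j(\lambda_i)k^{-j}+O(|k|^{-M-1}).
$$
Define $\Phi(k)\in\mathbf C$ by $\mathrm{Im}(\Phi\lambda_i)=\mathrm{Im}\,Z_i$ for $i=1,2$. Then
$$
\Phi(k)=k+\sum_{j\le M}\bigl(\alpha_jk^{-j}-\bar\beta_j\bar k^{-j}\bigr)+O(|k|^{-M-1}).\tag{6}
$$
Cauchy's estimates for the $Z_i$ give $d\Phi=\mathrm{Id}+O(|k|^{-2})$.

If $k^m\in\Sigma(p)$, both $x_{\lambda_i}$ are real, so $\Phi(k)=l\in\Lambda^*$ and $k=l+O(1/|l|)$. Since $\Phi$ is injective on $\Delta_l$, this disc contains at most one such $k$. Solving $\Phi(k)=l$ by iteration in (6) gives the stated expansion and (4).

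It remains to prove existence. For this we check the hypotheses of Lemma 1 at large $B$.

**The monodromy is good.** Regularity is fact (b) of the Appendix. Suppose that $T$ is reducible. It then has a one dimensional subrepresentation or quotient, whose value on each $\gamma_j$ is an eigenvalue of $T(\gamma_j)$. So the monodromy along $\lambda=\lambda_1$ has an eigenvalue $\xi$ with $|\xi|^{\pm1}$ bounded independently of $k$.

For $m=2$ this bounds $x_\lambda$, contradicting Lemma 2. For $m=3$ we have
$$
\xi^3-x_\lambda\xi^2+x_{-\lambda}\xi-1=0,
$$
so $x_\lambda=O(1+|x_{-\lambda}|)$. This also contradicts Lemma 2, because $\theta(k\lambda)\ge|k\lambda|\cos\frac\pi{12}$ while $\theta(-k\lambda)\le|k\lambda|\cos\frac\pi4$.

**Non-degeneracy.** Along a vector tangent to $X_{\mathbf R}$, the variations of the $x_{\lambda_i}$ are real. Hence $\delta\Phi=0$, and so $\delta k=0$.

**Existence.** Fix a large $l$, and consider the set of $p\in Q$ for which $\Delta_l$ contains a point $k$ with $k^m\in\Sigma(p)$. It contains $0$ by (5). It is closed, because reality of traces is a closed condition and $|k-l|\le\delta/2$. It is open by Lemma 1. So it is all of $Q$. $\square$

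## 4. Classification in Terms of the Lattice

Let $\mathcal P_0$ be the set of real $p$ with $r_j<\frac12$ for all $j$ and $\sum r_j<1$.

**Proposition 2.** *There are real analytic functions $B_l:\mathcal P_0\to\mathbf C$, for $l\in\Lambda^*/\mu_m$, such that for every $p\in\mathcal P_0$ the map $l\mapsto B_l(p)$ is a bijection onto $\Sigma(p)$. For large $l$, $B_l=k_l^m$.*

### 4.1 Single-valued Eigenfunctions

Let $L^t$ be the formal transpose of $L$. Its reduced exponents are the numbers $-a$. Let $[f,g]$ be the Lagrange concomitant, so that
$$
g\,Lf-f\,L^tg=\partial[f,g].
$$
Take a row $y$ of independent solutions of (1), with fixed initial conditions at a base point. Take the column $y^\vee$ of solutions of $L^ty^\vee=By^\vee$ with $[y_a,y_b^\vee]=\delta_{ab}$.

A loop which rotates $u$ by $\zeta$ multiplies the concomitant by $\zeta^{m-1}=\chi^2$. So along this loop
$$
y\mapsto\chi\,y\rho,\qquad y^\vee\mapsto\chi\,\rho^{-1}y^\vee .
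$$
It follows that the function
$$
\Psi=y\,H\,\overline{y^\vee}\tag{7}
$$
is single-valued and $\Gamma$-invariant if and only if $\rho H=H\bar\rho$. It is non-zero if $H\neq0$, and it satisfies $L\Psi=B\Psi$ and $L^t\bar\Psi=B\bar\Psi$. Every $B\in\Sigma(p)$ with irreducible monodromy has such an eigenfunction.

**Lemma 3.** *Let $p$ be real, with all $r_j<\frac12$.*

*i) Eigenfunctions $\Psi,\Psi'$ with $B\ne B'$ satisfy $\int_E\Psi\bar\Psi'=0$.*

*ii) Every $B\in\Sigma(p)$ with irreducible monodromy is non-degenerate.*

*Proof:* By fact (a) of the Appendix, a product of two solutions, of $L$ or of $L^t$, is $O(|v|^{\sigma-1})$ near $u_j$, for any $\sigma<m(1-2r_j)$. The same holds for their derivatives in $B$. We fix $\sigma>0$.

i) We have $(B-B')\Psi\bar\Psi'=\partial[\Psi,\bar\Psi']$. Antiholomorphic factors pass through the concomitant. So $[\Psi,\bar\Psi']$ is a sum of terms $[y_a,y_b'^\vee]\cdot O(|v|^{\sigma-1})$.

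The derivative of $[y_a,y_b'^\vee]$ is $(B-B')y_ay_b'^\vee=O(|v|^{\sigma-1})$, so this bracket is bounded as $v\to0$. We apply Stokes' theorem on $E$ minus discs of radius $\varepsilon$ around the $u_j$. The boundary terms are $O(\varepsilon^\sigma)$, which proves i).

ii) Two reduced exponents at the same point cannot differ by a non-zero integer. So $\rho$ is good, by fact (b).

Suppose that $\delta B$ is tangent to $X_{\mathbf R}$. Let $\rho_s$ be the monodromy at $B+s\,\delta B$, for $s\in\mathbf R$. The curves $\rho_s$ and $\bar\rho_s$ have the same first jet in $X$. Hence there are invertible matrices $H_s$ with
$$
\rho_sH_s=H_s\bar\rho_s+O(s^2).
$$
The derivative $\dot\Psi$ of (7) at $s=0$ is then single-valued, and $(L-B)\dot\Psi=\delta B\,\Psi$. Therefore
$$
\delta B\,|\Psi|^2=\partial[\dot\Psi,\bar\Psi].\tag{8}
$$
The bracket is a sum of terms $[y_a,y_b^\vee]\cdot O(|v|^{\sigma-1})$ and $[\dot y_a,y_b^\vee]\cdot O(|v|^{\sigma-1})$. As in i), $[\dot y_a,y_b^\vee]$ is bounded, since its derivative is $\delta B\,y_ay_b^\vee$. Integration gives $\delta B\int_E|\Psi|^2=0$, so $\delta B=0$. $\square$

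### 4.2 Derivation of Proposition 2

**Irreducibility.** An invariant line of $T$ is spanned by a solution $y$ for which $y'/y$ is elliptic. The residue of $y'/y$ at $u_j$ is an exponent $\frac{m-1}2+ma_j$. Its other poles are the zeros of $y$, which come in orbits of length $m$. The residues sum to zero and $n(m-1)/2=m$, so
$$
a_1+\dots+a_n\in\{-1,-2,\dots\}.\tag{9}
$$
A one dimensional quotient gives the same condition for $L^t$. For real $p$, the reduced exponents of $L^t$ are the conjugates of those of $L$, so we again obtain (9).

Let $\mathcal P_1$ be the open set of real $p$ with all $r_j<\frac12$, for which no choice of exponents satisfies (9). It contains $\mathcal P_0$. Over $\mathcal P_1$, the monodromy is irreducible for all $B$.

**The spectrum is a covering.** Let $\mathcal S=\{(p,B):B\in\Sigma(p)\}$. By Lemmas 1 and 3, the projection of $\mathcal S$ is a local analytic diffeomorphism over $\mathcal P_1$. By Proposition 1, over a small closed ball $\mathcal S$ is the disjoint union of the graphs $k_l^m$, $|l|>R$, and of a compact set. So the projection is a covering over $\mathcal P_1$.

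The scaling $a\mapsto sa$, $0\le s\le1$, of all the reduced exponents contracts $\mathcal P_0$ to a point. Over $\mathcal P_0$ the covering is therefore a disjoint union of analytic graphs, which we call *sheets*.

**Labelling of the sheets.** Let $p(s)$ be the parameter whose reduced exponents are $s$ times those of the free equation. Then $r_j=s/n$. So $p(s)\in\mathcal P_0$ for $0\le s<1$, and $p(1)=0$.

By Proposition 1, each sheet is bounded along this path. Its cluster set at $s=1$ is connected and lies in the discrete set (5). So each sheet tends to some $l^m$. We must show that every $l^m$ is the limit of exactly one sheet.

For $l\ne0$ the free monodromy is irreducible, and the claim follows from Lemmas 1 and 3. The value $l=0$ needs a separate argument.

*At most one sheet tends to $0$.* Suppose that there are two, with eigenfunctions $\Psi_s,\Psi'_s$. We normalize the matrices in (7) to have norm one. Along a sequence $s\to1$, both functions converge to non-zero periodic polynomials in $u,\bar u$, that is, to non-zero constants.

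By fact (a), they are $O(|v|^{-1/4})$ near each $u_j$, uniformly in $s$. By dominated convergence, $\int_E\Psi_s\bar\Psi_s'$ has a non-zero limit. This contradicts Lemma 3 i).

*At least one sheet tends to $0$.* We use that a hypergeometric equation with real exponent differences has real traces in $SL_2$. Indeed, every trace is an integer polynomial in the three local ones.

For $m=3$, the operator $L$ at $p(s)$ is the symmetric square of $\partial^2+U/4$. The latter descends projectively to a hypergeometric equation with exponent differences $s/3$. At $B=0$, the representation $\rho$ is the adjoint of its monodromy. So $0\in\Sigma(p(s))$ for all $s$.

For $m=2$, let first $\Lambda$ be a square lattice. At $p(s)$, the equation $y''+Uy=0$ is invariant under $u\mapsto iu$. It descends to $E/\mu_4$, where it has three singular points and real exponent differences. So again $0\in\Sigma(p(s))$.

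Now let $\Lambda$ vary near any lattice $\Lambda_0$, and fix a small $\varepsilon$. By (5), the circle $|B|=\varepsilon$ misses the spectrum for $(\Lambda,s)$ near $(\Lambda_0,1)$. For $s<1$, the number of points inside the circle is constant, by Lemma 1 with $\Lambda$ as an additional parameter. So the number of sheets tending to $0$ is locally constant in $\Lambda$. The space of lattices is connected, so this number is always one.

We define $B_l$ to be the sheet which tends to $l^m$. For large $l$ it is $k_l^m$. $\square$

## 5. The Resonant Case of the Odderon

We put $u=\int_0^z[z(1-z)]^{-2/3}dz$ and $\omega=e^{2\pi i/3}$. Then
$$
\Lambda=i\sqrt3\,\frac{\Gamma(1/3)^2}{\Gamma(2/3)}\,\mathbf Z[\omega],\qquad
\Lambda^*=i\,\frac{\Gamma(2/3)^3}{2\pi}\,\mathbf Z[\omega].
$$
By (2), the exponents (3) correspond to equal $d_j$ and to
$$
c_j=c=-2-3h(h-1).
$$
We set $q=iB$, which is the charge of [2] up to the sign convention.

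The wave function has the form (7), and it is required to be multiplied by $\omega^{2N}$ along each $\gamma_j$. By the computation of 4.1, this is the condition $\rho H=H\bar\rho$, provided that $\rho$ is defined with $\kappa=\omega^{1+N}$. We define $\Sigma$ with this $\kappa$. For $N=0$ it is the choice made in 1.1.

**Proposition 3.** *i) For all $N$ and $\nu$, outside a bounded set the spectrum consists of exactly one value $q_\ell$ for each large $\ell\in\mathbf Z[\omega]/\mu_3$, and*
$$
q_\ell^{1/3}=\frac{\Gamma(2/3)^3}{2\pi}\Bigl(\ell+\frac{\sqrt3\,\bar c}{2\pi\,\bar\ell}+O(|\ell|^{-3})\Bigr).
$$

*ii) For $N=0$, the map $\ell\mapsto q_\ell$ extends to a map from all of $\mathbf Z[\omega]/\mu_3$ to the spectrum. It takes every non-zero value of the spectrum exactly once, and the value $0$ at most three times.*

*Note:* We do not determine the orbits with $q_\ell=0$. As a check of the constants, take $h=\frac12$ and $\ell=i\sqrt3$. Solving $\Phi(k)=l$, with (6) truncated at $M=1$, gives $|q|\approx0.209$. The numerical value in [10] is about $0.205$.

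### 5.1 Derivation of Proposition 3

**Part i).** By Proposition 1 and the Note following it, it suffices to join (3) to the free equation through parameters with real local characteristic polynomials.

Subtract $(1+N)/3$ from each exponent in the variable $z$. We obtain a triple $(w_1,w_2,w_3)$ with sum $-N$, and the eigenvalues of $\rho(\gamma_j)$ are $e^{2\pi iw_1},e^{2\pi iw_2},e^{2\pi iw_3}$. For (3) the triple is
$$
\Bigl(\tfrac{2i\nu}3,\ \ -\tfrac{1+N}2-\tfrac{i\nu}3,\ \ \tfrac{1-N}2-\tfrac{i\nu}3\Bigr).
$$
The eigenvalues stay real as $\nu\to0$.

Now consider the real triples with sum $-N$ and at least one integer entry. They form a connected grid of lines, on which the characteristic polynomial is real. This grid contains the triple above with $\nu=0$. It also contains the triple of the free equation, whose exponents in $z$ are $0,\frac13,\frac23$. This gives the required path, and the formula is (4).

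**Part ii).** The reduced exponents are
$$
(b+it,\ -b+it,\ -2it),\qquad\text{with } b=\tfrac12,\quad t=-\nu/3 .
$$
We reach this point along a path on which $b$ increases from $0$ to $\frac12$, with $t\ne0$ for $b<\frac12$.

The path starts in $\mathcal P_0$. For $b<\frac12$ it lies in $\mathcal P_1$: a real sum (9) must use $-2it$ exactly once, and it is then at least $-2b>-1$. So the sheets of Proposition 2 continue along the path. Each of them is bounded, by Proposition 1. We now study the endpoint.

*The points $B\ne0$.* The exponents in $v$ are $e_-$, $e_0$ and $e_+=e_-+3$, with real parts $-\frac12$, $1$ and $\frac52$. The sum $\sum_j\wp(u-u_j)$ is the Weierstrass function of a finer hexagonal lattice, so it equals $v^{-2}+O(v^4)$. By the recursion in fact (b), a solution with exponent $e_-$ and no logarithm exists only if $B=0$. The same holds for $L^t$.

For $B\neq0$ the local monodromy is therefore regular. The monodromy is also irreducible, because (9) would force an invariant solution to have the exponent $e_-$ at some point.

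For $B\ne0$, choose local solutions $y_+$, $y_0$ and
$$
y_-=y_+\ln v+v^{e_-}(\cdots),
$$
holomorphic in $B$, and do likewise for $L^t$. In these bases the local monodromy does not depend on $B$. An invariant combination of the products $y_a\overline{y_b^\vee}$ can involve only
$$
y_0\overline{y_0^\vee},\qquad y_+\overline{y_+^\vee},\qquad y_+\overline{y_-^\vee},\qquad y_-\overline{y_+^\vee}.
$$
The mixed products with one index $0$ are excluded by their eigenvalues, and $y_-\overline{y_-^\vee}$ by the Jordan block.

Hence the functions $\Psi$ and $\dot\Psi$ in (8) are $O(|v|^{2-\varepsilon})$, with the loss of one power of $|v|$ for each derivative. The boundary terms in the integral of (8) vanish, so $B$ is non-degenerate.

By Lemma 1, each non-zero point of the spectrum is isolated, and it is the limit of exactly one sheet. Every sheet has a limit, because its cluster set is connected.

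*The point $B=0$.* The functions
$$
[z(1-z)]^{-h/3}\cdot\{z^h,\ (1-z)^h,\ 1\}
$$
have a Wronskian which does not vanish on $\mathbf C\setminus\{0,1\}$. So they solve a Fuchsian equation with exponents (3) and no logarithms. This must be (1) with $B=0$. The transposed equation is obtained by $h\mapsto1-h=\bar h$.

The three solutions transform by distinct characters, so the eigenfunctions are
$$
|z(1-z)|^{-2h/3}\bigl(\alpha|z|^{2h}+\beta|1-z|^{2h}+\gamma\bigr).\tag{10}
$$
The coefficients of the most singular term at $z=0,1,\infty$ are $\beta+\gamma$, $\alpha+\gamma$ and $\alpha+\beta$. They all vanish only if (10) is zero.

Consider now the sheets which tend to $0$, with eigenfunctions normalized by $\|H\|=1$. By fact (a), uniformly as $b\to\frac12$,
$$
\Psi=s_j|v|^{2e_-}+O(|v|^{1/2-\varepsilon})\quad\text{near }u_j,\qquad e_-=1-3b+3it .
$$
Along a sequence, $\Psi$ tends to a non-zero function (10). So the vector $(s_1,s_2,s_3)$ has a non-zero limit.

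For two different sheets, Lemma 3 i) gives
$$
0=\int_E\Psi\bar\Psi'=\frac{2\pi}{6-12b}\sum_js_j\bar s_j'+O(1).
$$
The limit vectors are therefore pairwise orthogonal in $\mathbf C^3$, and there are at most three of them. $\square$

## 6. Appendix: Local Solutions

We collect two standard facts, with the uniformity in the parameters that we need.

**(a) Growth.** Near $u_j$, the vector $F=(y,vy',\dots,v^{m-1}y^{(m-1)})$ satisfies
$$
vF'=(R_0+O(v^m))F,
$$
where the eigenvalues of $R_0$ are the exponents. Gronwall's inequality, in a norm adapted to $R_0$, gives
$$
y=O\bigl(|v|^{\min\mathrm{Re}\,e-\varepsilon}\bigr)
$$
for bounded $\arg v$. This is uniform for bounded initial data and for $(p,B)$ near a given value. Cauchy's estimate gives the same bound for $\partial y/\partial B$.

Suppose moreover that $e_-$ is a simple exponent, that $\mathrm{Re}\,e_-<x<\mathrm{Re}\,e_-+m$, and that the other exponents have real part at least $x$. We project the system on the eigenline of $e_-$ and on its invariant complement. Variation of constants then gives
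$$
y=s\,v^{e_-}+O(|v|^{x-\varepsilon}),
$$
with the same uniformity, and with $s$ continuous in all the data.

**(b) Regularity.** By rotation invariance,
$$
Lv^e=f(e)v^{e-m}+\sum_{i\ge0}f_i(e)v^{e+mi},
$$
where $f$ is the indicial polynomial. An eigenvector of $T(\gamma_j)$ is, up to a factor, a solution $v^e\sum_{i\ge0}g_iv^{mi}$ with $g_0=1$ and $f(e)=0$. Its coefficients satisfy
$$
f(e+mi)\,g_i=Bg_{i-1}-\sum_{i'<i}f_{i-1-i'}(e+mi')\,g_{i'} .
$$

If an eigenspace has dimension at least two, there is such a solution with $f(e+mJ)=0$ for some integer $J\ge1$. By the recursion, $g_J\prod_{i=1}^Jf(e+mi)$ is given by a monic polynomial of degree $J$ in $B$, and this polynomial must vanish. For $p$ in a compact set, $J$ and the coefficients of the polynomial are bounded.

Thus $T(\gamma_j)$ is regular for large $|B|$, uniformly for $p$ in a compact set. It is regular for all $B$ if no two reduced exponents differ by a non-zero integer.
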